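\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\x}{{\bm{x}}}
\newcommand{\y}{{\bm{y}}}
\newcommand{\ba}{{\bm{\alpha}}}
\newcommand{\be}{{\bm{e}}}
\newcommand{\bb}{{\bm{b}}}
\newcommand{\bxi}{{\bm{\xi}}}
\newcommand{\bphi}{{\bm{\phi}}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tP}{\widetilde P}
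\newcommand{\hP}{\widehat P}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Sharp spectral bounds and square-root acceleration for truncation
preconditioners in the stochastic Galerkin method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Truncation preconditioners for the stochastic Galerkin finite element method
retain the leading terms of the system matrix and are applied through a
symmetric block Gauss--Seidel approximation. Bespalov, Loghin and Youngnoi
proved spectral bounds for them that are independent of the discretization.
We determine how the condition number depends on the relative size $\tau<1$ of
the fluctuations of an affine-parametric diffusion coefficient. For the
Gauss--Seidel approximation its order under refinement is exactly
$(1-\tau)^{-1}$, however many terms are retained. We then change the diagonal
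blocks, keeping the number of deterministic solves. For uniformly distributed
parameters and polynomial degree $k$, this lowers the condition number to
$O(\min\{k,(1-\tau)^{-1/2}\})$ once enough terms are retained, independently of
the mesh and of the number of parameters. We also prove an explicit lower bound
for all factored preconditioners whose factor is linear in the retained
stiffness matrices. At every truncation level, our upper bound equals it for a
range of beta distributions and is within a factor $4/3$ of it for the uniform
distribution. Finally, we show that for lognormal coefficients no fixed
truncation of the Hermite expansion yields a Gauss--Seidel preconditioner that
is optimal with respect to $k$.
\end{abstract}

\section{Introduction}

The stochastic Galerkin finite element method (SGFEM) replaces a partial
differential equation with uncertain inputs by a single large linear system.
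Its efficiency depends on preconditioners that reduce this system to a moderate
number of deterministic solves. This task becomes harder as the variability of
the inputs grows.

Our model is the diffusion problem
\begin{equation}\label{eq:pde}
 -\nabla\cdot\big(a(\x,\y)\nabla u(\x,\y)\big)=f(\x)\ \text{ in }\Omega,
 \qquad u(\cdot,\y)=0\ \text{ on }\partial\Omega,
\end{equation}
where $a(\x,\y)=a_0(\x)+\sum_{m=1}^M a_m(\x)y_m$ and $y_m\in[-1,1]$. With finite
elements of size $h$ in $\x$ and polynomials of total degree at most $k$ in
$\y$, the system matrix is
\begin{equation}\label{eq:A}
 A=I\otimes K_0+\sum_{m=1}^M G_m\otimes K_m,
\end{equation}
where $K_m$ is the stiffness matrix of $a_m$ and $G_m$ represents multiplication
by $y_m$. We measure the variability by
$\tau_r:=\|a_0^{-1}\sum_{m=1}^r|a_m|\|_\infty$ and $\tau:=\tau_M<1$.

The mean-based preconditioner $P_0:=I\otimes K_0$ goes back to Ghanem and
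Kruger~\cite{GK} and was analyzed by Powell and Elman~\cite{PE}. It gives a
condition number of at most $(1+\tau)/(1-\tau)$. Ullmann~\cite{U} replaced $I$ by
a fitted matrix. Block splitting methods are compared in~\cite{RV}, and
hierarchical Schur complement and Gauss--Seidel preconditioners are developed
in~\cite{SGP,SG}. Kub\'inov\'a and Pultarov\'a~\cite{KP} derived two-sided bounds
for several block preconditioners from local values of the coefficient.
Two-by-two splittings by polynomial degree are analyzed there and in~\cite{ZLX};
these need a coupled solve on the space of degree $k-1$.

Bespalov, Loghin and Youngnoi~\cite{BLY} studied the truncation preconditioners
\[
 P_r:=I\otimes K_0+\sum_{m=1}^r G_m\otimes K_m
\]
and their symmetric block Gauss--Seidel (SBGS) approximations $\tP_r$. For
$a_0\equiv1$, their main results \cite[Theorems~3.5 and~4.3]{BLY} read
\begin{equation}\label{eq:BLY}
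 \Lambda(P_r^{-1}A)\subset\Big[\frac{1-\tau}{1+\tau_r},\frac{1+\tau}{1-\tau_r}\Big],
 \qquad
 \Lambda(\tP_r^{-1}A)\subset
 \Big[\frac{1-\tau}{(1+\tau_r)(1+\delta_r)},\frac{1+\tau}{1-\tau_r}\Big],
\end{equation}
where $\Lambda$ denotes the spectrum and
$\delta_r=(\sum_{m=1}^r\|a_m\|_\infty)^2/(1-\tau_r)$. These intervals widen as
$r$ grows. For $r=M$, the second gives a condition number bound of order
$(1-\tau)^{-3}$ at best. Related equivalences for optimal control problems, with
the truncation error measured by a tail sum, were obtained recently
in~\cite{LOS}. For preconditioners made of one forward and one backward sweep
over the polynomial modes, we know of no bound that is uniform in $h,k,M$ and of
lower order than $(1-\tau)^{-1}$.

In this paper we first replace~\eqref{eq:BLY} by sharper bounds. The limiting
spectral interval of $P_r^{-1}A$ is $[1-\rho_r,1+\rho_r]$, where $\rho_r$,
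defined in~\eqref{eq:const}, decreases from $\rho_0=\tau$ to $\rho_M=0$. In
contrast, the condition number of $\tP_r^{-1}A$ is asymptotically between
$\frac14(1-\tau)^{-1}$ and $2(1-\tau)^{-1}$ for every $r$. Thus the SBGS
approximation loses, up to a constant factor, the whole advantage of $P_r$ over
$P_0$.

Our main result is that a change of the diagonal blocks of $\tP_r$ halves this
exponent. For uniformly distributed parameters, the resulting preconditioner
$\hP_r$ satisfies
\begin{equation}\label{eq:headline}
 \Lambda(\hP_r^{-1}A)\subset\bigg[1-\rho_r,\ (1+\rho_r)
 \min\bigg\{k+1,\ \frac12+\frac12\sqrt{\frac{1+\tau_r^2/3}{1-\tau_r^2}}\bigg\}\bigg]
\end{equation}
for all $h,k,M$ and $r$ (Theorem~\ref{thm:main}). With $r=M$, the bound on the
number of conjugate gradient (CG) iterations falls from order $(1-\tau)^{-1/2}$
to order $(1-\tau)^{-1/4}$. We complement this with a lower bound for a large
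class of factored preconditioners, which need be neither triangular nor sparse
(Theorem~\ref{thm:lower}). For $r=M$ the lower bound is
$\frac12+\frac12(1-\tau^2)^{-1/2}$, and \eqref{eq:headline} exceeds it by less
than $16\%$. For the densities proportional to $(1-y^2)^{\gamma-1/2}$ with
$\gamma\ge1$, the upper and lower bounds coincide at every truncation level.

Gaining a square root by modifying the diagonal of a triangular factorization
is a classical idea for deterministic elliptic problems. It underlies symmetric
successive over-relaxation (SSOR) and modified incomplete
factorizations~\cite{DKR,Y,Ax,Gu}. When all recurrence coefficients of the
orthonormal polynomials are at most $1/2$ and $r=M$, our upper bound is
essentially the SSOR estimate of~\cite{Y}. The Legendre coefficients, however,
all exceed $1/2$, and $A$ is in general not an M-matrix. We handle this by
averaging the Cholesky pivots of one-parameter problems.

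Section~\ref{sec:problem} fixes the setting, and Section~\ref{sec:trunc} treats
$P_r$. Section~\ref{sec:mod} contains the analysis of $\tP_r$ and $\hP_r$, the
lower bound, and a discussion of cost. Section~\ref{sec:tests} considers the
affine and lognormal test problems of~\cite{BLY}, where the analysis of the
lognormal case was left open. Section~\ref{sec:summary} lists the remaining
questions.

\section{Problem formulation}\label{sec:problem}

Inequalities between symmetric matrices refer to their quadratic forms. For
symmetric positive definite $Q$, we write $\kappa(Q^{-1}A)$ for the ratio of the
extreme eigenvalues of $Q^{-1}A$.

\subsection{The parametric diffusion coefficient}

Let $\Omega\subset\RR^n$ be a bounded Lipschitz polytope, and let
$a_m\in L^\infty(\Omega)$ with $\essinf a_0>0$. The parameters $y_m$ are
independent and have even densities $p_m$ on $[-1,1]$. We assume that $\pm1$
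belong to the support of each $p_m$; this is used only in statements of
sharpness. For $0\le r\le M$ put $a^{(r)}:=a_0+\sum_{m=1}^r a_my_m$ and
\[
 \vartheta_r(\x):=\sum_{m=1}^r\frac{|a_m(\x)|}{a_0(\x)},\qquad
 \chi_r(\x):=\sum_{m=r+1}^M\frac{|a_m(\x)|}{a_0(\x)}.
\]
We assume $\tau=\|\vartheta_M\|_\infty<1$, which is the weaker of the two
ellipticity conditions considered in~\cite{BLY}. The bounds below involve
\begin{equation}\label{eq:const}
 \tau_r=\|\vartheta_r\|_\infty,\qquad \eps_r:=\|\chi_r\|_\infty,\qquad
 \rho_r:=\Big\|\frac{\chi_r}{1-\vartheta_r}\Big\|_\infty\le\tau .
\end{equation}
If $a$ is given by an infinite series, only its first $M$ terms enter the
Galerkin matrix. Our spectral inclusions then remain true with $\chi_r$ summed
to infinity, and so they are uniform in $M$.

\subsection{Galerkin approximations}

Let $X_h\subset H_0^1(\Omega)$ be a space of continuous piecewise polynomials on
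a shape-regular mesh of size $h$, with basis $\{\phi_i\}$, and let
$[K_m]_{ij}:=\int_\Omega a_m\nabla\phi_j\cdot\nabla\phi_i\,d\x$. The orthonormal
polynomials of $p_m$ satisfy
\[
 y\psi_j^m=c_{j+1}^m\psi_{j+1}^m+c_j^m\psi_{j-1}^m,\qquad
 \psi_{-1}^m=0,\quad \psi_0^m=1,\quad 0<c_j^m\le1.
\]
Let $J^m$ be the Jacobi matrix of order $k+1$, with zero diagonal and
off-diagonal entries $c_1^m,\dots,c_k^m$. Since $|y|\le1$, we have
$\|J^m\|\le1$. For the symmetric beta densities one has \cite[\S4.7]{Sz}
\begin{equation}\label{eq:beta}
 p_m(y)\propto(1-y^2)^{\gamma-1/2},\quad\gamma>0,\qquad
 4(c_j^m)^2=1+\frac{\gamma(1-\gamma)}{(j+\gamma)(j+\gamma-1)}.
\end{equation}
The uniform density is the case $\gamma=1/2$, where $1/4<(c_j^m)^2\le1/3$. For
$\gamma\ge1$ we have $c_j^m\le1/2$.

The space $S_k^M$ of polynomials of total degree at most $k\ge1$ has the
orthonormal basis $\psi_\ba=\prod_m\psi^m_{\alpha_m}(y_m)$, where
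$\ba\in\II:=\{\ba\in\mathbb N_0^M:|\ba|\le k\}$. We order $\II$ by increasing
$|\ba|$, denote its cardinality by $N_\y$, and write $\be_m$ for the unit
multi-indices. The matrix of the form
$\EE\int_\Omega a\nabla v\cdot\nabla w\,d\x$ on $S_k^M\otimes X_h$
is~\eqref{eq:A} with $G_m=L_m+L_m^T$. Here the only nonzero entries of $L_m$ are
\[
 [L_m]_{\ba+\be_m,\ba}=c^m_{\alpha_m+1}\qquad(|\ba|<k).
\]
The Galerkin matrix of $a^{(r)}$ is
\[
 P_r=P_0+S_r+S_r^T,\qquad S_r:=\sum_{m=1}^rL_m\otimes K_m,
\]
and $S_r$ is strictly lower block-triangular. Pointwise inequalities between
coefficients pass to their Galerkin matrices. In particular,
\begin{equation}\label{eq:basic}
 \pm(S_r+S_r^T)\le\tau_rP_0,\qquad \pm(A-P_r)\le\eps_rP_0 .
\end{equation}

\section{Truncation preconditioners}\label{sec:trunc}

This section provides two tools and applies them to $P_r$. The arguments are
elementary and are in the spirit of the local comparisons in~\cite{KP}.

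\subsection{Assembly and localization}

Identify a coefficient vector $\bv$ with the column $v=(v_\ba)_{\ba\in\II}$ of
its finite element functions. For $X\in L^\infty(\Omega;\RR^{N_\y\times N_\y})$,
define the matrix $\KK[X]$ by
\[
 \bv^T\KK[X]\bw:=\sum_{i=1}^n\int_\Omega(\partial_iv)^TX\,(\partial_iw)\,d\x .
\]
The map $\KK$ is linear, commutes with transposition and preserves
inequalities. For a constant matrix $B$ we have $\KK[a_mB]=B\otimes K_m$. The
next lemma is the standard inequality for Schur complements of a sum.

\begin{lemma}\label{lem:schur}
If $W(\x)$ is bounded, symmetric and uniformly positive definite, then
\[
 \KK[X]\,\KK[W]^{-1}\KK[X]^T\le\KK[XW^{-1}X^T].
\]
\end{lemma}

\begin{proof}
For all $p,q\in\RR^{N_\y}$ we have $2p^TXq-q^TWq\le p^TXW^{-1}X^Tp$. Taking
$p=\partial_iv$ and $q=\partial_iw$, summing and integrating, we get
$2\bv^T\KK[X]\bw-\bw^T\KK[W]\bw\le\bv^T\KK[XW^{-1}X^T]\bv$. It remains to
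maximize over $\bw$.
\end{proof}

\begin{lemma}\label{lem:local}
For almost every $\x\in\Omega$ and every $\bxi\in\{-1,1\}^M$, there are vectors
$\bv=\bv_{hk}$ with $\bv^TP_0\bv=1$ such that, as $h\to0$ and $k\to\infty$,
\[
 \bv^T(G_m\otimes K_m)\bv\to\xi_m\,a_m(\x)/a_0(\x),\qquad m=1,\dots,M.
\]
\end{lemma}

\begin{proof}
Let $\x$ be a Lebesgue point of all $a_m$. Let $\phi_\delta$ be a fixed smooth
bump function rescaled to the ball of radius $\delta$ about $\x$, with
$\int a_0|\nabla\phi_\delta|^2=1$. Then
$\int a_m|\nabla\phi_\delta|^2\to a_m(\x)/a_0(\x)$ as $\delta\to0$. Let
$\psi_\delta$ be the indicator function of the $\delta$-neighborhood of $\bxi$,
scaled so that $\EE\psi_\delta^2=1$. Then $\EE[y_m\psi_\delta^2]\to\xi_m$. For
fixed $\delta$, the best approximations of $\phi_\delta$ in $X_h$ and of
$\psi_\delta$ in $S_k^M$ converge in $H_0^1(\Omega)$ and in mean square,
respectively. Take their normalized product, and let $\delta\to0$ sufficiently
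slowly.
\end{proof}

\subsection{Spectral analysis}

\begin{theorem}\label{thm:Pr}
For $0\le r\le M$ there holds $\Lambda(P_r^{-1}A)\subset[1-\rho_r,1+\rho_r]$.
The extreme eigenvalues converge to $1\pm\rho_r$ as $h\to0$ and $k\to\infty$.
\end{theorem}

\begin{proof}
The inclusion follows from
$|a-a^{(r)}|\le\chi_ra_0\le\rho_r(1-\vartheta_r)a_0\le\rho_ra^{(r)}$. In
Lemma~\ref{lem:local}, choose $\xi_ma_m(\x)=-|a_m(\x)|$ for $m\le r$ and
$\xi_ma_m(\x)=\pm|a_m(\x)|$ for $m>r$. Then
$\bv^TA\bv/\bv^TP_r\bv\to1\pm\chi_r(\x)/(1-\vartheta_r(\x))$. This holds for
almost every $\x$, which gives the second claim.
\end{proof}

\section{Modified truncation preconditioners}\label{sec:mod}

A solve with $P_r$ is still a coupled problem. Let $r\ge1$. For a symmetric
positive definite block-diagonal matrix $D$, consider
\begin{equation}\label{eq:PD}
 P(D):=(D+S_r)D^{-1}(D+S_r^T)=D+S_r+S_r^T+S_rD^{-1}S_r^T .
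\end{equation}
The SBGS approximation of~\cite{BLY} is $\tP_r=P(P_0)$.

Our bounds are expressed through one scalar function. For $\theta,\eps\in[0,1)$
and $\theta/2<d\le1$, let
\begin{equation}\label{eq:Phi}
 \Phi(d)=\Phi(d;\theta,\eps):=\max_{|t|\le\theta}\frac{d\,(1+\eps-t)}{(d-t/2)^2}.
\end{equation}
The expression $(d-t/2)^2/d=d-t+t^2/(4d)$ increases with $d$ for $d>|t|/2$, so
$\Phi$ is nonincreasing. Differentiation shows that the maximum is attained at
$t=\min\{\theta,\,2(1+\eps-d)\}$. Since $d-t/2$ is the arithmetic mean of
$1+\eps-t$ and $2d-1-\eps$,
\begin{equation}\label{eq:Phibound}
 \Phi(d)\le\frac{d}{2d-1-\eps}\qquad\text{if }2d>1+\eps,
\end{equation}
with equality when $2(1+\eps-d)\le\theta$.

\begin{lemma}\label{lem:below}
Let $\bv^TP_0\bv=1$, $\delta:=\bv^TD\bv$ and $t:=-2\bv^TS_r\bv$. Then
\begin{equation}\label{eq:CS}
 \bv^TP(D)\bv\ge(\delta-t/2)^2/\delta .
\end{equation}
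If $\tau_r\le\theta$ and $D\ge dP_0$ with $\theta/2<d\le1$, then
$P_r+\eps P_0\le\Phi(d)P(D)$.
\end{lemma}

\begin{proof}
We have $\delta-t/2=(D^{1/2}\bv)^TD^{-1/2}(D+S_r^T)\bv$, so \eqref{eq:CS} is the
Cauchy--Schwarz inequality. Under the further assumptions, $|t|\le\theta$
by~\eqref{eq:basic} and $\delta\ge d>|t|/2$. Hence
$\bv^TP(D)\bv\ge(d-t/2)^2/d$, whereas $\bv^T(P_r+\eps P_0)\bv=1+\eps-t$.
\end{proof}

\subsection{Analysis of the SBGS approximation}

\begin{theorem}\label{thm:sbgs}
Let $c:=\sup\{c_j^m:m\le r,\ j\ge1\}$. Every eigenvalue $\lambda$ of
$\tP_r^{-1}A$ satisfies
\begin{equation}\label{eq:sbgs}
 \essinf_\Omega\frac{1-\vartheta_r-\chi_r}{1-\vartheta_r+c^2\vartheta_r^2}
 \le\lambda\le\min\Big\{1+\rho_r,\frac1{1-\eps_r}\Big\}.
\end{equation}
Conversely, $\lambda_{\max}(\tP_r^{-1}A)\ge1$ and, as $h\to0$ and $k\to\infty$,
\begin{equation}\label{eq:sbgsconv}
 \limsup\lambda_{\min}(\tP_r^{-1}A)\le
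 \essinf_\Omega\frac{1-\vartheta_r-\chi_r}{1-\vartheta_r+\vartheta_r^2/4}.
\end{equation}
In particular, for every coefficient and every $r$,
\[
 \frac1{4(1-\tau)}\le\liminf\kappa(\tP_r^{-1}A)
 \le\sup_{h,k}\kappa(\tP_r^{-1}A)\le\frac{1+\tau}{1-\tau}.
\]
\end{theorem}

\begin{proof}
Write $S_r=\KK[X]$ with $X=\sum_{m=1}^ra_mL_m$. Each $L_m$ has at most one
nonzero entry in any row or column, so $\|X\|\le c\,\vartheta_ra_0$.
Lemma~\ref{lem:schur} with $W=a_0I$ gives
$\tP_r\le P_r+\KK[c^2\vartheta_r^2a_0I]$. The right-hand side is the Galerkin
matrix of $a^{(r)}+c^2\vartheta_r^2a_0$. With $g:=a^{(r)}/a_0\ge1-\vartheta_r$,
\[
 \frac{a}{a^{(r)}+c^2\vartheta_r^2a_0}\ge\frac{g-\chi_r}{g+c^2\vartheta_r^2}
 \ge\frac{1-\vartheta_r-\chi_r}{1-\vartheta_r+c^2\vartheta_r^2},
\]
which proves the lower bound in~\eqref{eq:sbgs}. The first upper bound follows
from $\tP_r\ge P_r$ and Theorem~\ref{thm:Pr}. The second follows from
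\eqref{eq:basic}, Lemma~\ref{lem:below} and \eqref{eq:Phibound} with $d=1$,
$\theta=\tau_r$ and $\eps=\eps_r$.

The first diagonal blocks of $\tP_r$ and $A$ both equal $K_0$, so
$\lambda_{\max}\ge1$. In Lemma~\ref{lem:local}, choose
$\xi_ma_m(\x)=-|a_m(\x)|$ for all $m$. Then
$\bv^TA\bv\to1-\vartheta_r(\x)-\chi_r(\x)$, and \eqref{eq:CS} holds with
$\delta=1$ and $t\to\vartheta_r(\x)$. This proves~\eqref{eq:sbgsconv}. The last
claim follows because $\rho_r\le\tau$, the denominator on the left
of~\eqref{eq:sbgs} is at most $1$, and the one in~\eqref{eq:sbgsconv} is at
least $1/4$.
\end{proof}

\begin{remark}
The lower bound in~\eqref{eq:sbgs} is the exact limit of $\lambda_{\min}$ for
the densities~\eqref{eq:beta} with $\gamma\ge1$. For the uniform density it is
sharp within a factor $4/3$. The proof applies to every ordering of $\II$
admitted in \cite[\S4.1]{BLY}. The conclusion is consistent with the stagnation
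of iteration counts with growing $r$ reported in \cite[\S5.1]{BLY}.
\end{remark}

\subsection{Diagonal compensation}

We now choose $D$ so that it compensates for the term $S_rD^{-1}S_r^T$
in~\eqref{eq:PD}. Fix numbers
\begin{equation}\label{eq:params}
 \theta\ge\tau_r,\qquad\theta>0,\qquad\eps\ge0,\qquad\theta+\eps<1,
\end{equation}
and measurable weights $\nu_m(\x)\ge0$ such that
\begin{equation}\label{eq:nu}
 \sum_{m=1}^r\nu_m=1,\qquad|a_m|\le\theta\nu_ma_0\quad(m=1,\dots,r).
\end{equation}
The choice $\nu_m=|a_m|/(\theta a_0)+(1-\vartheta_r/\theta)/r$ is always
admissible. Constant weights can be used if
$\sum_{m=1}^r\|a_m/a_0\|_\infty\le\theta$, and in particular if $r=1$.

The matrix $(1-\eps)I+\theta J^m$ is positive definite, so its Cholesky pivots
\begin{equation}\label{eq:pivots}
 d_0^m=1-\eps,\qquad
 d_j^m=1-\eps-\frac{\theta^2(c_j^m)^2}{d_{j-1}^m}\quad(j=1,\dots,k)
\end{equation}
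are positive. A recurrence of this kind also occurs in the analysis of
two-by-two splittings in~\cite{KP}.

\begin{definition}
The \emph{compensated truncation preconditioner} is $\hP_r:=P(D)$, where
\[
 D:=\KK\big[a_0\diag(d_\ba)_{\ba\in\II}\big],\qquad
 d_\ba(\x):=\sum_{m=1}^r\nu_m(\x)\,d^m_{\alpha_m}.
\]
\end{definition}

Thus the block of $D$ with index $\ba$ is the stiffness matrix of $d_\ba a_0$.
For constant weights it is simply $d_\ba K_0$. The next result holds for
arbitrary even densities.

\begin{proposition}\label{prop:comp}
There holds $\hP_r\le P_r-\eps P_0$. If all $d_j^m$ are at least $d>\theta/2$,
then also $P_r+\eps P_0\le\Phi(d)\hP_r$. Both statements remain true for any
positive numbers $d_j^m$ that satisfy \eqref{eq:pivots} with ``$\le$'' in place
of ``$=$''.
\end{proposition}

\begin{proof}
Let $X=\sum_{m=1}^ra_mL_m$ and $W=a_0\diag(d_\ba)$. Take $\bz\in\RR^{N_\y}$,
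extended by zero outside $\II$, so that
$(X^T\bz)_\ba=\sum_{m=1}^ra_mc^m_{\alpha_m+1}z_{\ba+\be_m}$. By~\eqref{eq:nu},
the Cauchy--Schwarz inequality and~\eqref{eq:pivots},
\begin{align*}
 (X^T\bz)_\ba^2
 &\le a_0^2\Big(\sum_{m=1}^r\nu_md^m_{\alpha_m}\Big)
 \sum_{m=1}^r\nu_m\frac{\theta^2(c^m_{\alpha_m+1})^2}{d^m_{\alpha_m}}\,z_{\ba+\be_m}^2\\
 &\le a_0^2\,d_\ba\sum_{m=1}^r\nu_m\big(1-\eps-d^m_{\alpha_m+1}\big)z_{\ba+\be_m}^2
\end{align*}
for $|\ba|<k$, while $(X^T\bz)_\ba=0$ for $|\ba|=k$. Divide by $a_0d_\ba$, sum
over $\ba$ and shift the index. Since $d_0^m\le1-\eps$, we obtain
\[
 \bz^TXW^{-1}X^T\bz
 \le a_0\sum_{\ba\in\II}\ \sum_{m\le r,\ \alpha_m\ge1}\nu_m\big(1-\eps-d^m_{\alpha_m}\big)z_\ba^2
 \le a_0\sum_{\ba\in\II}(1-\eps-d_\ba)z_\ba^2 .
\]
Lemma~\ref{lem:schur} now gives $S_rD^{-1}S_r^T\le(1-\eps)P_0-D$, and the first
claim follows from~\eqref{eq:PD}. For the second, note that $d_\ba\ge d$ and
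apply Lemma~\ref{lem:below}.
\end{proof}

If all $c_j^m$ equal $1/2$, the larger fixed point of the
recurrence~\eqref{eq:pivots} is
\begin{equation}\label{eq:dstar}
 d^\star:=\frac{1-\eps+\Delta}2,\qquad\Delta:=\sqrt{(1-\eps)^2-\theta^2},
 \qquad d^\star+\frac{\theta^2}{4d^\star}=1-\eps .
\end{equation}
We have $d^\star>\theta/2$, and evaluating \eqref{eq:Phi} gives
\begin{equation}\label{eq:kstar}
 \kappa^\star(\theta,\eps):=\Phi(d^\star)=
 \begin{cases}
 \dfrac{1-\eps+\Delta}{2(\Delta-2\eps)}&\text{if }\Delta\ge1-\theta+3\eps,\\[10pt]
 \dfrac{1-\theta+\eps}{1-\theta-\eps}&\text{otherwise.}
 \end{cases}
\end{equation}
In particular, $\kappa^\star(\theta,0)=\frac12+\frac12(1-\theta^2)^{-1/2}$.
For the uniform density the pivots can fall below $d^\star$. The next lemma
limits how far they fall.

\begin{lemma}\label{lem:pivots}
Let $p_m$ be given by~\eqref{eq:beta}. Put $\bar\theta:=\theta/(1-\eps)$ and
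write $d_j^m=(1-\eps)(1+\mu_j)/2$. Then
\[
 \mu_j\ge\frac{\gamma}{j+\gamma}\qquad\text{and}\qquad
 \mu_j^2\Big(1+\frac{\bar\theta^2}{4\gamma(\gamma+1)}\Big)\ge1-\bar\theta^2 .
\]
\end{lemma}

\begin{proof}
Since $\mu_0=1$, let $j\ge1$. The monic Gegenbauer polynomials $q_j$ satisfy
$q_{j+1}=yq_j-(c_j^m)^2q_{j-1}$ and, by \cite[(4.7.27), (4.7.5)]{Sz},
\begin{align}
 (y^2-1)q_j'&=2(j+\gamma)q_{j+1}-(j+2\gamma)yq_j,\label{eq:ladder}\\
 (y^2-1)q_j''+(2\gamma+1)yq_j'&=j(j+2\gamma)q_j.\label{eq:ode}
\end{align}
We evaluate all polynomials at $y=1/\bar\theta>1$ and set
\[
 s^2:=1-\bar\theta^2=(y^2-1)/y^2,\qquad U:=s^2y\,q_j'/q_j .
\]
The three-term recurrence shows that $d_j^m=(1-\eps)q_{j+1}/(yq_j)$. Hence
\eqref{eq:ladder} yields
\[
 \mu_j=\frac{U+\gamma}{j+\gamma}.
\]
The zeros $z_1,\dots,z_j$ of $q_j$ lie in $(-1,1)$ and sum to zero. We have
$U=\sum_iu_i$ with $u_i=s^2y/(y-z_i)$, and convexity of $z\mapsto1/(y-z)$ gives
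$U\ge js^2>0$. This proves the first bound. Moreover,
\[
 s^4y^2q_j''/q_j=U^2-\sum_iu_i^2\le U^2-U^2/j\le U^2-s^2U .
\]
Multiplying \eqref{eq:ode} by $s^2/q_j$, we therefore get
$s^2j(j+2\gamma)\le U^2+(2\gamma+\bar\theta^2)U$. Adding $s^2\gamma^2$ to both
sides gives
\[
 s^2(j+\gamma)^2\le(U+\gamma)^2+\bar\theta^2(U-\gamma^2).
\]
The numbers $\gamma(\gamma+1)$ and $U-\gamma^2$ have sum $U+\gamma$, so
$4\gamma(\gamma+1)(U-\gamma^2)\le(U+\gamma)^2$. The second bound follows.
\end{proof}

We can now state the main result of the paper.

\begin{theorem}\label{thm:main}
Let $p_1,\dots,p_r$ be given by~\eqref{eq:beta}, and let the remaining densities
be even. Assume \eqref{eq:params} and \eqref{eq:nu}, and put
$\bar\theta:=\theta/(1-\eps)$,
\[
 \beta:=\begin{cases}\dfrac1{4\gamma(\gamma+1)},&0<\gamma<1,\\[6pt]0,&\gamma\ge1,\end{cases}
 \qquad
 \mu:=\max\bigg\{\frac\gamma{k+\gamma},\
 \sqrt{\frac{1-\bar\theta^2}{1+\beta\bar\theta^2}}\bigg\}.
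\]
Then the following statements hold for all $h$, $k$ and $M$.
\begin{enumerate}
\item[\rm(i)] If $\eps=0$, then
\[
 \Lambda(\hP_r^{-1}P_r)\subset\Big[1,\frac{1+\mu}{2\mu}\Big],\qquad
 \Lambda(\hP_r^{-1}A)\subset\Big[1-\rho_r,\,(1+\rho_r)\frac{1+\mu}{2\mu}\Big],
\]
and $(1+\mu)/(2\mu)\le\sqrt{1+\beta}\,\kappa^\star(\theta,0)$.
\item[\rm(ii)] If $\eps\ge\eps_r$, then
$\Lambda(\hP_r^{-1}A)\subset[1,(1+\beta)\kappa^\star(\theta,\eps)]$. For
$\gamma\ge1$, this inclusion also holds with $P(d^\star P_0)$ in place of
$\hP_r$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\gamma\ge1$, then $c_j^m\le1/2$, and induction using \eqref{eq:dstar} gives
$d_j^m\ge d^\star$. Together with Lemma~\ref{lem:pivots}, this shows that for
every $\gamma>0$ all pivots are at least $d:=(1-\eps)(1+\mu)/2>\theta/2$. By
Proposition~\ref{prop:comp},
\begin{equation}\label{eq:sandwich}
 \hP_r\le P_r-\eps P_0,\qquad P_r+\eps P_0\le\Phi(d)\hP_r .
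\end{equation}
Let $s:=(1-\bar\theta^2)^{1/2}$ and $\mu':=s/\sqrt{1+\beta}$, so that
$\mu'\le\mu$.

If $\eps=0$, then \eqref{eq:Phibound} gives
$\Phi(d)\le\frac12(1+1/\mu)\le\frac12\sqrt{1+\beta}\,(1+1/s)$. Part~(i) follows
from \eqref{eq:sandwich} and Theorem~\ref{thm:Pr}.

If $\eps\ge\eps_r$, then \eqref{eq:basic} and \eqref{eq:sandwich} give
$\hP_r\le A\le\Phi(d)\hP_r$. Put $d':=(1-\eps)(1+\mu')/2$. Then $d'\le d$ and
$d'\le d^\star=(1-\eps)(1+s)/2$. For $|t|\le\theta$ the number
$1-t/(1-\eps)$ is positive, and therefore
\[
 \frac{d^\star-t/2}{d'-t/2}=\frac{s+1-t/(1-\eps)}{\mu'+1-t/(1-\eps)}
 \le\frac s{\mu'}=\sqrt{1+\beta}.
\]
Hence $\Phi(d)\le\Phi(d')\le(1+\beta)\Phi(d^\star)$. Finally, for $\gamma\ge1$
the constants $d_j^m=d^\star$ satisfy \eqref{eq:pivots} with ``$\le$''. So
Proposition~\ref{prop:comp} also applies to $D=d^\star P_0$.
\end{proof}

For the uniform density we have $\beta=1/3$, and part~(i) with $\theta=\tau_r$
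is~\eqref{eq:headline}. Part~(i) is available whenever $\tau<1$, while part~(ii)
needs $\tau_r+\eps_r<1$.

\begin{remark}
Let $\eta:=1-\theta-\eps$. In the first case of~\eqref{eq:kstar} we have
$\Delta\ge4\eps$, and $\Delta\ge(1-\eps)\sqrt\eta$ always holds. Hence
\[
 \kappa^\star(\theta,\eps)\le1+\max\{\eta^{-1/2},\,2\eps/\eta\}.
\]
A neglected tail of size $O(\sqrt\eta)$ is therefore small enough for the
square-root bound. By Theorem~\ref{thm:Pr}, the second expression
in~\eqref{eq:kstar} is the worst condition number of $P_r^{-1}A$ subject to
$\tau_r\le\theta$ and $\eps_r\le\eps$. In that case, and for $\gamma\ge1$, two
triangular sweeps give the same guarantee as an exact solve with $P_r$.
\end{remark}

\subsection{A lower bound for factored preconditioners}

Let $\FF_r$ be the set of all positive definite matrices of the form
\[
 Q=F\,(I\otimes K_0)^{-1}F^T,\qquad F=\sum_{m=0}^rB_m\otimes K_m,\qquad
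 B_m\in\RR^{N_\y\times N}.
\]
The number $N$ and the matrices $B_m$ are arbitrary and may depend on all the
data. The class contains $P_0$, every positive definite $G\otimes K_0$, and the
SBGS and block SSOR approximations of $P_r$ for any ordering and any basis of
$S_k^M$. It also contains $P(H\otimes K_0)$ for every positive diagonal $H$:
take $B_0=H^{1/2}$ and $B_m=L_mH^{-1/2}$. In particular, it contains
$P(d^\star P_0)$, and it contains $\hP_r$ when the weights are constant.

\begin{theorem}\label{thm:lower}
Let $\theta>0$, $\eps\ge0$ and $\theta+\eps<1$. Let $1\le r\le M$, with $r<M$ if
$\eps>0$. Then, for any densities as in Section~\ref{sec:problem},
\begin{equation}\label{eq:minimax}
 \sup_{a,h,k}\ \inf_{Q\in\FF_r}\kappa(Q^{-1}A)\ge\kappa^\star(\theta,\eps),
\end{equation}
where $a$ ranges over the smooth coefficients with $a_0\equiv1$,
$\sum_{m=1}^r\|a_m\|_\infty\le\theta$ and $\eps_r\le\eps$. For fixed $k$, the
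supremum over $a$ and $h$ is at least $\kappa^\star(\zeta_k\theta,0)$, where
$\zeta_k$ is the largest eigenvalue of $J^1$.
\end{theorem}

\begin{proof}
Take a unit vector $\bz\in\RR^{N_\y}$ with $g_1:=-\bz^TG_1\bz>0$ and
$g_2:=\bz^TG_{r+1}\bz\ge0$. If $\eps=0$, omit everything involving the index
$r+1$. Put $\theta':=g_1\theta$ and $\eps':=g_2\eps$. We construct a coefficient
for which all $Q\in\FF_r$ satisfy
\begin{equation}\label{eq:goal}
 \kappa(Q^{-1}A)\ge\kappa^\star(\theta',\eps').
\end{equation}

Let $d^\star$ be given by~\eqref{eq:dstar} for the pair $(\theta',\eps')$, and
let $\ell(t):=(d^\star-t/2)/\sqrt{d^\star}$. This affine function is positive on
$[-\theta',\theta']$. By \eqref{eq:dstar} and \eqref{eq:Phi}, there is
$t_*\in[-\theta',\theta']$ such that
\begin{equation}\label{eq:ell}
 \ell(\pm\theta')^2=1-\eps'\mp\theta',\qquad
 \kappa^\star(\theta',\eps')=\frac{1+\eps'-t_*}{\ell(t_*)^2}.
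\end{equation}
Fix three disjoint closed balls in $\Omega$. Choose smooth functions with
$|a_1|\le\theta$ and $|a_{r+1}|\le\eps$ such that $(a_1,a_{r+1})$ takes the
constant values
\[
 (\theta,-\eps),\qquad(-\theta,-\eps),\qquad(t_*/g_1,\ \eps)
\]
on these balls. Set $a_0\equiv1$ and $a_m\equiv0$ for all other $m$.

For small $h$, each ball contains the support of a finite element function whose
coefficient vector satisfies $\bphi^TK_0\bphi=1$. Then $K_m\bphi=a_mK_0\bphi$,
where $a_m$ stands for the value on that ball. Consequently, for
$\bv=\bz\otimes\bphi$,
\[
 \bv^TA\bv=1-g_1a_1+g_2a_{r+1},\qquad\bv^TQ\bv=R(g_1a_1)^2,\qquad
 R(t):=\big\|(B_0+tB_1/g_1)^T\bz\big\|_2 .
\]
Scale $Q$ so that $\lambda_{\min}(Q^{-1}A)=1$. Then $Q\le A$, and the first two
balls give $R(\pm\theta')\le\ell(\pm\theta')$ by~\eqref{eq:ell}. Since $R$ is
convex and $\ell$ is affine, $R(t_*)\le\ell(t_*)$. The third ball now gives
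\[
 \lambda_{\max}(Q^{-1}A)\ge\frac{1+\eps'-t_*}{R(t_*)^2}\ge\kappa^\star(\theta',\eps'),
\]
which is~\eqref{eq:goal}.

As in the proof of Lemma~\ref{lem:local}, we can arrange that $g_1,g_2\to1$ as
$k\to\infty$. Then \eqref{eq:minimax} follows from the continuity of
$\kappa^\star$. For the last claim, use the construction with $\eps=0$. The
matrix $J^1$ is a principal submatrix of $G_1$ and has the eigenvalue
$-\zeta_k$, so $g_1=\zeta_k$ is possible.
\end{proof}

By Theorem~\ref{thm:main}, equality holds in~\eqref{eq:minimax} for the
densities~\eqref{eq:beta} with $\gamma\ge1$. For the uniform density, the two
sides differ by a factor of at most $4/3$, and at most $2/\sqrt3$ if $\eps=0$.

\begin{remark}
For the uniform density, the dependence on $k$ in~\eqref{eq:headline} also has
the best possible order in $\FF_r$. Indeed, $c_j^1\ge1/2$ implies
$\zeta_k\ge\cos\frac\pi{k+2}$, and hence
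\[
 \kappa^\star(\zeta_k\theta,0)\ge\frac12+\frac12\Big(1-\theta^2+\frac{\pi^2}{(k+2)^2}\Big)^{-1/2}.
\]
For comparison, take $a=1+\tau y_1$ and use \eqref{eq:CS} with $\delta=1$ and
$t=\tau\zeta_k$. This gives $\kappa(\tP_r^{-1}A)\ge\frac14(1-\tau\zeta_k)^{-1}$,
which is at least of order $\min\{k^2,(1-\tau)^{-1}\}$.
\end{remark}

\begin{remark}\label{rem:density}
Rescaling the diagonal blocks cannot give a square-root bound that is uniform
over all even densities. Let $M=r=k=1$ and $a_0\equiv1$, and let $a_1$ equal $0$
on one ball and $\theta$ on another. Let $D=\diag(d_0,d_1)\otimes K_0$ with any
$d_0,d_1>0$, and write $c=c_1^1$. We use test vectors $\bv=\bz\otimes\bphi$ as
above. On the first ball, $\bz=(0,1)^T$ gives $\bv^TA\bv=1$ and
$\bv^TP(D)\bv=d_1$. On the second, $\bz=(-c\theta,1)^T$ gives
$\bv^TA\bv=1-c^2\theta^2$ and $\bv^TP(D)\bv\ge d_1$. Thus
$\kappa(P(D)^{-1}A)\ge(1-c^2\theta^2)^{-1}$, and $c^2=\EE y_1^2$ can be
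arbitrarily close to $1$.
\end{remark}

\subsection{Implementation and cost}

To compute $\bz=\hP_r^{-1}\bv$, solve $(D+S_r)\bw=\bv$ and then
$(D+S_r^T)\bz=D\bw$. The vector $D\bw=\bv-S_r\bw$ is available from the first
sweep. As for $\tP_r$, this takes at most $2N_\y$ deterministic solves and one
product with each of $S_r$ and $S_r^T$. Even for $r=M$, these two products cost
no more than one blockwise product with $A$. With $r=M$, $\theta=\tau$, $\eps=0$
and fixed $\gamma$, Theorem~\ref{thm:main} shows that CG reduces the energy error
by a factor $\mathit{tol}$ using
\[
 O\big(N_\y\min\{k^{1/2},(1-\tau)^{-1/4}\}\log(2/\mathit{tol})\big)
\]
deterministic solves.

If the weights are constant, or if $D=d^\star P_0$, all these solves are with
$K_0$. Otherwise the diagonal blocks are different stiffness matrices. Under the
hypotheses of Theorem~\ref{thm:main}, they can still be handled through $K_0$ at
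a logarithmic extra cost, because $\frac12(1-\eps)P_0\le D\le(1-\eps)P_0$.
Apply $i$ Richardson steps to $D$, started from zero and preconditioned by
$(1-\eps)P_0$. This amounts to an exact solve with a symmetric block-diagonal
matrix $D'$ satisfying $D\le D'\le(1-2^{-i})^{-1}D$. If $2^i\ge1+1/\eta$, where
$\eta=1-\theta-\eps$, then $D'\le D+\eta P_0$. By \eqref{eq:PD} and
\eqref{eq:basic},
\[
 P(D')\le\hP_r+\eta P_0\le2(P_r-\eps P_0).
\]
Lemma~\ref{lem:below} applies to $D'$ with the same $d$. Hence the condition
number bounds in Theorem~\ref{thm:main} at most double.

\section{Two test problems}\label{sec:tests}

We now apply the analysis to the two examples of \cite[\S5]{BLY}. The numbers
below are values of proved bounds; we report no computations.

\subsection{Affine-parametric diffusion coefficient}

In the first example the parameters are uniform, $a_0\equiv1$, and the $a_m$ are
Fourier modes whose moduli peak at a common point. Thus
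$\tau_r=\sum_{m=1}^r\|a_m\|_\infty$, constant weights are admissible, and only
solves with $K_0$ are needed. The amplitudes sum to $0.9999$, and the following
values correspond to the limit $h\to0$, $k\to\infty$, $M\to\infty$.
\begin{center}
\begin{tabular}{llc}
preconditioner & result used & condition number\\\hline
$P_0$ & Theorem~\ref{thm:Pr} & $19999$\rule{0pt}{13pt}\\
$\tP_M$ & estimate~\eqref{eq:BLY} from~\cite{BLY} & at most $4\cdot10^{12}$\\
$\tP_M$ & Theorem~\ref{thm:sbgs} & between $2500$ and $3334$\\
$\hP_M$ & Theorem~\ref{thm:main} & at most $41.4$
\end{tabular}
\end{center}
The worst-case lower bound for this value of $\tau$ is
$\kappa^\star(0.9999,0)>35.8$. The gain concerns high polynomial degrees. For
the degrees $k\le6$ tested in~\cite{BLY}, our bounds do not establish an
advantage of $\hP_r$ over $\tP_r$.

\subsection{Lognormal diffusion coefficient}

Let now $\y\in\RR^M$ be standard Gaussian, let the $\psi_\ba$ be the orthonormal
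Hermite polynomials, and let
\[
 a(\x,\y)=a_0(\x)\exp\big(\bb(\x)\cdot\y-\tfrac12|\bb(\x)|^2\big)
 =\sum_\ba a_\ba(\x)\psi_\ba(\y),\qquad a_\ba=\frac{a_0\,\bb^\ba}{\sqrt{\ba!}}.
\]
Here $\bb\in L^\infty(\Omega;\RR^M)$, $|\bb|$ is its Euclidean norm, and
$a_0=\EE a$ is as before.

There are two natural truncations. The first keeps $r$ parameters: $P_r$ is the
Galerkin matrix obtained by replacing $\bb$ with
$\bb':=(b_1,\dots,b_r,0,\dots,0)$. We put $\sigma_r:=\|\,|\bb-\bb'|\,\|_\infty$.
The second, used in~\cite{BLY}, keeps the Hermite terms with indices in a finite
set $\JJ\ni\bm0$. Write the resulting Galerkin matrix as $D+L+L^T$, with $D$
block-diagonal and $L$ strictly lower block-triangular, and set
$\tP_\JJ:=(D+L)D^{-1}(D+L^T)$. Only the terms with all $\alpha_m$ even contribute
to $D$, and each contribution is positive semidefinite
\cite[proof of Proposition~5.1]{BLY}. Hence $D\ge P_0$.

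\begin{proposition}
\begin{enumerate}
\item[\rm(i)] There holds
$\Lambda(P_r^{-1}A)\subset[e^{-2\sigma_r\sqrt k},e^{2\sigma_r\sqrt k}]$ and
$\liminf_{h\to0}\kappa(P_r^{-1}A)\ge1+k\sigma_r^2$. Thus a family of such
preconditioners has condition numbers bounded uniformly over all meshes if and
only if $k\sigma_r^2$ stays bounded.
\item[\rm(ii)] Fix $h$, $M$ and $\JJ$, and suppose that $b_m\nabla\phi\not\equiv0$
for some $m$ and some $\phi\in X_h$. Then there is $c>0$ such that
$\kappa(\tP_\JJ^{-1}A)\ge e^{c\sqrt k}$ for all large $k$.
\item[\rm(iii)] Let $\JJ=\{\bm0,\be_1\}$, let $K_1$ be the stiffness matrix of
$a_0b_1$, and let $\varrho$ be the spectral radius of $K_0^{-1}K_1$. Then
$\kappa(\tP_\JJ^{-1}A)\ge\varrho^{2k}\,k!\,e^{-2\sigma_0\sqrt k}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For Hermite polynomials $c_j^m=\sqrt j$, so $L_m^T$ represents
$\partial/\partial y_m$ on $S_k^M$. Hence $E_\bb:=\exp(\sum_mb_mL_m^T)$
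represents translation by $\bb$. Since
$\EE[a\psi^2]=a_0\EE[\psi(\y+\bb)^2]$, we have $A=\KK[a_0E_\bb^TE_\bb]$. The
identity $\sum_mL_mL_m^T=\diag(|\ba|)$ gives
$\|\sum_mb_mL_m^T\|\le|\bb|\sqrt k$, so $\|E_{\pm\bb}\|\le e^{|\bb|\sqrt k}$.
Let $H_k$ be the orthonormal univariate Hermite polynomial of degree $k$. For a
unit vector $\bxi$, Taylor's formula gives
\begin{equation}\label{eq:laguerre}
 \EE\big[a\,H_k(\bxi\cdot\y)^2\big]
 =a_0\sum_{i=0}^k\binom ki\frac{(\bb\cdot\bxi)^{2i}}{i!}.
\end{equation}
The first diagonal blocks of $A$, $P_r$ and $\tP_\JJ$ all equal $K_0$. Therefore
$\lambda_{\min}\le1$ in each case, and it suffices to prove the lower bounds for
$\lambda_{\max}$.

(i) The inclusion follows from $E_\bb=E_{\bb-\bb'}E_{\bb'}$ and the norm bound
for $E_{\pm(\bb-\bb')}$. For the lower bound, let $\x$ be a Lebesgue point of
$a_0$ and $\bb$ with $\bb(\x)\ne\bb'(\x)$, and let $\bxi$ be the direction of
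$\bb(\x)-\bb'(\x)$. Then $\bb'\cdot\bxi\equiv0$. Test with $H_k(\bxi\cdot\y)$
times a spatial function concentrating at $\x$, as in Lemma~\ref{lem:local}. The
terms $i=0,1$ in~\eqref{eq:laguerre} give a limiting Rayleigh quotient of at
least $1+k|\bb(\x)-\bb'(\x)|^2$.

(ii) Comparing powers of $\bb$ in $E_\bb^TE_\bb$ shows that the Galerkin matrix
of multiplication by $\psi_\ba$ is a fixed polynomial of degree $|\ba|$ in the
$L_m$ and $L_m^T$. Its norm is therefore $O(k^{|\ba|/2})$. So the norms of the
blocks of $P_0^{-1/2}(D+L)P_0^{-1/2}$ grow at most polynomially in $k$, as does
their number. Since $D\ge P_0$, we obtain $\tP_\JJ\le Ck^CP_0$ with $C$
independent of $k$. On the other hand, there is $t>0$ such that $|b_m|\ge t$ and
$\nabla\phi\ne0$ on a set of positive measure. Take $\bxi=\be_m$ and $k$ large.
On that set, the term $i=\lfloor t\sqrt k/2\rfloor$ of the sum
in~\eqref{eq:laguerre} is at least $(kt^2/i^2)^i\ge4^i$. Testing with
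$\phi(\x)H_k(y_m)$ proves the claim.

(iii) Here $D=P_0$ and $L=L_1\otimes K_1$. Let $K_1\bphi=tK_0\bphi$ with
$|t|=\varrho$ and $\bphi^TK_0\bphi=1$. Let $\bz$ be the column of
$(I+tL_1^T)^{-1}$ with index $k\be_1$, so that $z_{\bm0}=(-t)^k\sqrt{k!}$. For
$\bv=\bz\otimes\bphi$ we have $\bv^T\tP_\JJ\bv=1$. Part~(i) with $r=0$ gives
$\bv^TA\bv\ge e^{-2\sigma_0\sqrt k}\varrho^{2k}k!$.
\end{proof}

Hence the optimality theorem of~\cite{BLY} does not extend to the lognormal
preconditioners proposed there. Since $\kappa(P_0^{-1}A)\le e^{4\sigma_0\sqrt k}$,
the two-term preconditioner in~(iii) eventually has a larger condition number
than the mean-based one whenever $\varrho>0$.

\section{Summary and open questions}\label{sec:summary}

For affine-parametric coefficients, the SBGS approximation restricts every
truncation preconditioner to condition numbers of order $(1-\tau)^{-1}$. For the
densities~\eqref{eq:beta}, diagonal compensation reduces this order to
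$(1-\tau)^{-1/2}$ with the same number of deterministic solves per application.
For $\gamma\ge1$, the constant $\kappa^\star$ in~\eqref{eq:kstar} is the exact
worst-case optimum over the class $\FF_r$.

Three questions remain. For the uniform density, we have determined the optimum
only up to the factor $4/3$, or $2/\sqrt3$ when nothing is truncated. For other
even densities, Proposition~\ref{prop:comp} gives a computable criterion and
Remark~\ref{rem:density} shows that some condition is needed, but we have no
characterization of those that admit the square-root bound. Finally, the lower
bound concerns $\FF_r$ only. It does not exclude better results from several
sweeps or from solves with matrices other than $K_0$.

\end{document}
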